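# PROJECTIVE MANIFOLDS WHICH ARE NOT GEOMETRIC PHASES OF A GAUGED LINEAR SIGMA MODEL

Claude

*Autonomous unpublished manuscript*

## 0. — Introduction

A gauged linear sigma model (cf. [Wi], and [FJR] for a mathematical account) consists of a complex reductive group $G$, a representation $V$ of $G$, a character $\theta$ of $G$ and an invariant polynomial $W$ on $V$. Let $Z_W$ be the $\theta$-semistable part of the critical scheme of $W$, and let $Y_W=Z_W/\!/G$. When $Z_W$ is smooth and $Y_W$ is a connected projective manifold, we say that the model is in a geometric phase and call $Y_W$ its *vacuum manifold*.

Witten's potential $W=\sum p_if_i(x)$ exhibits a smooth complete intersection $\{f_i=0\}$ as a vacuum manifold. If there are more equations than the codimension, the same potential produces a vector bundle over the variety instead. Non-abelian gauge groups remove this defect for many classes of varieties: determinantal and Pfaffian varieties ([JKLMR], [HK]), zero loci in flag manifolds ([DS], [KR]), and intersections of Grassmannians ([CKS]). Jockers, Kumar, Lapan, Morrison and Romo point out that it is not known how to build a model for a general Calabi–Yau manifold ([JKLMR], §1). We show that this cannot always be done, whatever the gauge group (cf. theorems 4.2.1 and 5.1.1).

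**THEOREM.** — *There is a simply connected projective Calabi–Yau threefold which is not a vacuum manifold. Neither is a very general curve of genus $g\ge 22$, a very general K3 surface of degree $2d>122$, or a very general principally polarized abelian variety of dimension $g\geq 7$.*

The question has a counterpart for quivers. By Hille [Hi] and Huisgen-Zimmermann [HZ], every projective variety is a fine moduli space of representations of a quiver with relations. Our result shows that the relations cannot always be chosen to come from a potential (cf. corollary 4.2.2).

The physics literature also attaches target spaces to certain models by quantum mechanisms, such as strong coupling or branched covers (cf. [Sh], §2). These target spaces need not be vacuum manifolds in the above sense, and we make no claim about them.

The obstruction is the following structure theorem (cf. theorem 2.1.2 and corollary 2.1.3).

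**THEOREM.** — *There are countably many smooth projective families, each over a smooth unirational base, such that every vacuum manifold is a fibre of one of them.*

The potentials of bounded degree form a vector space. One might expect those with a critical locus of positive dimension to be special, and to satisfy arbitrarily complicated equations. We show that a smooth compact critical locus survives *every* small change of the potential: at each order the obstruction is a global function on the locus, and is therefore constant. The deformed locus may be one of several components of the new critical scheme, so it is parametrized by a finite cover of an open set of potentials. We identify this cover birationally with a vector bundle over a Luna stratum of $V/\!/G$, which is unirational.

Section 1 fixes the notation. The families are constructed in section 2, and the structure theorem is proved in section 3. The last two sections contain the applications. We work over $\mathbb C$, and "very general" means outside a countable union of proper closed subvarieties.

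## 1. — Review of gauged linear sigma models

**1.1.** — Let $G$ be a reductive group, possibly disconnected, $V$ a finite-dimensional representation of $G$, and $\theta$ a character of $G$. There are countably many such triples up to isomorphism.

Write $Q=\operatorname{Spec}\mathbb C[V]^G$ and let $\rho:V\to Q$ be the quotient map. Let $V^{ss}$ be the open set of $\theta$-semistable points. The good quotient $V^{ss}/\!/G$ is projective over $Q$ (cf. [Ki], §2).

For $W\in\mathbb C[V]^G$, let $Z_W\subset V^{ss}$ be the zero scheme of $dW$. Then $Y_W=Z_W/\!/G$ is a closed subscheme of $V^{ss}/\!/G$.

**DEFINITION 1.1.1.** — *A vacuum manifold is a connected projective manifold isomorphic to $Y_W$ for some $(G,V,\theta,W)$ such that the scheme $Z_W$ is smooth.*

Smoothness of $Z_W$ is the Morse–Bott condition: all fields transverse to the critical locus are massive. We require no R-symmetry, no Calabi–Yau condition on $V$, and no condition on stabilizers.

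**1.2.** — For a reductive subgroup $H\subset G$, let $Q_{(H)}$ be the set of $b\in Q$ such that the closed orbit in $\rho^{-1}(b)$ is isomorphic to $G/H$. The non-empty sets $Q_{(H)}$ are the *Luna strata*. We use the following facts (cf. [Lu], III.2 and [PV], 6.9).

- The strata are finite in number, smooth and locally closed.
- For a stratum $S=Q_{(H)}$, the set $V^H\cap\rho^{-1}(S)$ is open in the vector space $V^H$, and $\rho$ maps it smoothly onto $S$.

In particular, every stratum is irreducible and unirational.

Fix a finite-dimensional subspace $L\subset\mathbb C[V]^G$ which generates $\mathbb C[V]^G$ as an algebra. For a stratum $S$, put
$$\Lambda_S=\{(b,W)\in S\times L\mid b\text{ is a critical point of }W|_S\}.$$

**LEMMA 1.2.1.** —

1) *The variety $\Lambda_S$ is irreducible, unirational and of dimension $\dim L$.*

2) *If $v\in V$ is a critical point of $W\in L$, and $S$ is the stratum containing $\rho(v)$, then $(\rho(v),W)\in\Lambda_S$.*

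*Proof:* 1) The elements of $L$ embed $S$ in $L^\vee$, so $L\to T_b^*S$ is surjective for every $b\in S$. Hence $\Lambda_S$ is a vector bundle over $S$ of rank $\dim L-\dim S$.

2) The critical set of $W$ in $V$ is closed and $G$-stable. It therefore contains the closed orbit in $\overline{Gv}$. If $S=Q_{(H)}$, this orbit has a point $v_0$ in $V^H\cap\rho^{-1}(S)$. The restriction of $W$ to $V^H$ is critical at $v_0$. Since $V^H\cap\rho^{-1}(S)\to S$ is smooth, $W|_S$ is critical at $\rho(v_0)=\rho(v)$. $\square$

## 2. — Unirational families of vacuum manifolds

**2.1.** — We keep $G,V,\theta$ and $L$ as above.

*Construction 2.1.1.* — Let $w$ be the function $(v,W)\mapsto W(v)$ on $V^{ss}\times L$. Let $\mathcal Z$ be the zero scheme of its differential relative to $L$, and let $\overline{\mathcal Y}=\mathcal Z/\!/G$. Taking invariants commutes with base change in characteristic zero, so the fibre of $\overline{\mathcal Y}$ at $W\in L$ is $Y_W$.

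The natural morphism $\overline{\mathcal Y}\to Q\times L$ is projective. Let $T$ be its scheme-theoretic image. Let $B$ be the largest open subscheme of $T$ which is étale over $L$ and above which $\overline{\mathcal Y}\to T$ is smooth with connected fibres. By restriction we obtain a smooth projective family
$$\mathcal Y\longrightarrow B.$$

**THEOREM 2.1.2.** —

1) *Every connected component of $B$ is a smooth unirational variety.*

2) *Let $W\in L$ be such that $Z_W$ is smooth and $Y_W$ is a connected projective manifold. Then $B$ has a unique point above $W$, and the fibre of $\mathcal Y$ at this point is $Y_W$.*

Let $(G,V,\theta)$ run through all triples, and let $L$ run through the spaces of invariants of degree at most $d$, for $d$ large. We obtain:

**COROLLARY 2.1.3.** — *There are countably many smooth projective families over smooth connected unirational varieties such that every vacuum manifold is a fibre of one of them.* $\square$

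*Remarks:* 1) For a potential of the form $\sum p_if_i(x)$, the deformations obtained by varying the $f_i$ are evident. The theorem imposes no shape on $W$.

2) The first step of the proof below is the classical Lyapunov–Schmidt reduction. In differential geometry it shows that a Morse–Bott critical manifold breaks up, under perturbation, into the critical points of a function defined on it (cf. [We]). Here the function is holomorphic, and compactness forces it to be constant.

## 3. — Proof of theorem 2.1.2

**3.1.** — We begin with the persistence of the critical locus.

**PROPOSITION 3.1.1.** — *Let $U$ be a smooth variety with an action of $G$, let $(\Delta,o)$ be a smooth pointed variety, and let $w$ be a $G$-invariant function on $U\times\Delta$. Let $\mathcal Z$ be the zero scheme of the differential of $w$ relative to $\Delta$, and let $Z$ be its fibre at $o$. Suppose that $Z$ is smooth and that $H^0(Z,\mathcal O_Z)^G=\mathbb C$. Then $\mathcal Z\to\Delta$ is smooth at every point of $Z$.*

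*Proof:* All differentials are taken relative to $\Delta$. Put $W=w|_{U\times\{o\}}$.

*Step 1.* Let $z\in Z$. Choose étale coordinates $(u_i,y_j)$ near $z$ in $U$ such that $Z=\{u=0\}$. The tangent space of $Z$ at $z$ is the kernel of the Hessian of $W$. Hence the matrix $(\partial^2W/\partial u_i\partial u_k)$ is invertible at $z$.

In a small enough Zariski neighbourhood of $(z,o)$, the equations $\partial w/\partial u_i=0$ therefore define a subscheme $R$ which is smooth over $\Delta$, with relative étale coordinates $y_j$. The fibre of $R$ at $o$ is smooth, contains $Z$, and has the same dimension at $z$. After shrinking, it coincides with $Z$. We call such an $R$ a *chart*.

On $R$ we have
$$d(w|_R)=\sum_j\frac{\partial w}{\partial y_j}\,dy_j .$$
So near $(z,o)$, the scheme $\mathcal Z$ is the zero scheme of $d(w|_R)$ in $R$. It suffices to show that this form vanishes near $(z,o)$.

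*Step 2.* Let $\mathfrak m$ be the maximal ideal of $\mathcal O_{\Delta,o}$ and let $A_n=\mathcal O_{\Delta,o}/\mathfrak m^{n+1}$. An index $n$ denotes base change to $A_n$. We prove the following by induction:

$(*_n)$ *there is $c_n\in A_n$ such that $w|_{R_n}=c_n$ for every chart $R$.*

For $n=0$ this holds because $W|_Z$ is invariant. Assume $(*_n)$. Then $\mathcal Z_n=R_n$ in each chart. Thus $\mathcal Z_n$ is smooth over $A_n$, and $w=c_n$ on it. Lift $c_n$ to $c\in A_{n+1}$ and put $I=\mathfrak m^{n+1}/\mathfrak m^{n+2}$.

By a *local lifting* over an open set $U'\subset U$ we mean a closed subscheme $R'\subset U'_{n+1}$ which is smooth over $A_{n+1}$ and reduces to $\mathcal Z_n\cap U'_n$. The charts provide local liftings. By flatness, $(w-c)|_{R'}$ is a section $\psi_{R'}$ of $I\otimes\mathcal O_{Z\cap U'}$.

This section does not depend on the lifting. Indeed, let $R'$ and $R''$ be two liftings over an affine open set. By smoothness there is an $A_{n+1}$-isomorphism $R'\to R''$ inducing the identity on $\mathcal Z_n$. The two resulting maps $R'\to U_{n+1}$ differ by a section $\xi$ of $I\otimes T_U|_Z$. The two pull-backs of $w$ then differ by $\langle\xi,dW|_Z\rangle$, which is zero.

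The sections $\psi_{R'}$ therefore glue to a section $\psi$ of $I\otimes\mathcal O_Z$. Since $G$ fixes $w$ and permutes the local liftings, $\psi$ is invariant. Hence $\psi\in I$, and $(*_{n+1})$ holds with $c_{n+1}=c+\psi$.

Thus $d(w|_R)$ vanishes modulo every power of $\mathfrak m$. By Krull's intersection theorem it vanishes near $(z,o)$. $\square$

**3.2.** — We prove part 2) of the theorem. Since $Y_W$ is connected and projective, its image in the affine variety $Q$ is a single point $b$. So $(b,W)$ is the only point of $T$ above $W$.

We have $H^0(Z_W,\mathcal O)^G=H^0(Y_W,\mathcal O)=\mathbb C$. By proposition 3.1.1, $\mathcal Z\to L$ is smooth along $Z_W$. Its non-smooth locus is closed and $G$-stable, so the image of that locus in $\overline{\mathcal Y}$ is closed and does not meet $Y_W$. Outside this image, $\overline{\mathcal Y}$ is flat over $L$, because a ring of invariants is a direct summand. Its fibre $Y_W$ is smooth, so $\overline{\mathcal Y}\to L$ is smooth along $Y_W$.

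Let $A$ be the henselization of $\mathcal O_{L,W}$. The point $(b,W)$ is isolated in its fibre. Hence $T\times_L\operatorname{Spec}A$ has an open and closed local subscheme $T'$, finite over $A$, which contains this point.

The inverse image $\mathcal Y'$ of $T'$ is projective over $A$ and smooth along its closed fibre $Y_W$. It is therefore smooth over $A$. As $Y_W$ is connected, $H^0(\mathcal Y',\mathcal O)=A$. Scheme-theoretic images commute with flat base change, so the $A$-algebra $\mathcal O(T')$ embeds in $H^0(\mathcal Y',\mathcal O)$. This gives $T'=\operatorname{Spec}A$.

Thus $T\to L$ is étale at $(b,W)$, and $\overline{\mathcal Y}\to T$ is smooth along its fibre $Y_W$. Being proper, it is smooth with connected fibres above a neighbourhood of $(b,W)$. Hence $(b,W)\in B$.

**3.3.** — We prove part 1). A connected component $B'$ of $B$ is étale over $L$. It is therefore smooth, irreducible and of dimension $\dim L$.

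By lemma 1.2.1, $B'$ is contained in the union of the finitely many locally closed subvarieties $\Lambda_S\subset Q\times L$. One of them contains a dense open subset of $B'$. This $\Lambda_S$ is irreducible and has the same dimension as $B'$, so the two are birational. Hence $B'$ is unirational. $\square$

## 4. — Application: curves, K3 surfaces, abelian varieties and Fano manifolds

**4.1.** — We use corollary 2.1.3 through the following criterion.

**LEMMA 4.1.1.** — *Let $\mathcal X\to P$ be a smooth projective family over a smooth connected variety, and let $\mu:P\to M$ be a dominant morphism to a variety which is not unirational. Suppose that the following hold for very general $s\in P$.*

a) *If $\mathcal X_{s'}\simeq\mathcal X_s$, then $\mu(s')=\mu(s)$.*

b) *Every smooth projective family $\mathcal Y\to B$ over a smooth base with $\mathcal Y_b\simeq\mathcal X_s$ is induced, near $b$, by a holomorphic map $(B,b)\to(P,s)$.*

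*Then, for very general $s$, the manifold $\mathcal X_s$ is not a vacuum manifold.*

*Proof:* Let $\mathcal Y\to B$ be one of the families of corollary 2.1.3. The set
$$\{(b,s)\in B\times P\mid\mathcal Y_b\simeq\mathcal X_s\}$$
is the image of a scheme of isomorphisms, which is a countable union of schemes of finite type. It is therefore a countable union of irreducible locally closed subvarieties $I_k$.

Choose $s$ satisfying b) and lying outside the closure of the image of every $I_k$ which does not dominate $P$, for each of the countably many families. A very general $s$ has these properties. Suppose that $\mathcal X_s\simeq\mathcal Y_b$ for one of the families.

By b), the union of the $I_k$ contains the graph of a holomorphic map defined on a ball around $b$ and sending $b$ to $s$. By Baire's theorem and analytic continuation, this graph lies in the closure of a single $I_k$. This $I_k$ dominates $B$. By the choice of $s$, it also dominates $P$.

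Let $I'$ be the image of $I_k$ in $B\times M$. It is constructible and dominates both factors. Condition a), applied to the very general points of $I_k$, shows that the fibre of $I'$ is a single point above a Zariski dense subset of $B$. So the closure of $I'$ is the graph of a dominant rational map $B\dashrightarrow M$. This is impossible, since $B$ is unirational and $M$ is not. $\square$

**4.2.** — The following moduli spaces are of general type, and so are not unirational:

- $M_g$ for $g\ge22$ ([HM] and [EH] for $g\ge24$; [FJP] for $g=22,23$);
- the moduli space of primitively polarized K3 surfaces of degree $2d$, for $d>61$ ([GHS]);
- $A_g$ for $g\ge7$ ([Mu2]).

**THEOREM 4.2.1.** — *None of the following is a vacuum manifold:*

1) *a very general curve of genus $g\ge22$;*

2) *a very general K3 surface of degree $2d$, with $d>61$;*

3) *a very general principally polarized abelian variety of dimension $g\ge7$;*

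4) *the Fano manifold of stable bundles of rank $2$ with fixed determinant of odd degree on a very general curve of genus $g\ge22$.*

*Proof:* We apply lemma 4.1.1. In the first three cases, take for $P$ a connected variety étale over the moduli stack, for $\mathcal X$ the induced family, and for $M$ the coarse moduli space.

For curves, a) and b) are clear. In cases 2) and 3), a very general fibre has Picard number one. Its polarization is then determined by the underlying manifold, which gives a). In a projective family through this fibre, a relatively ample class restricts to a multiple of the polarization. So the polarization extends to the nearby fibres. This gives b), after choosing a local section as origin in case 3).

In case 4), take $P$ étale over the moduli stack of curves and such that the universal curve has a section. Let $\mathcal X$ be the relative moduli space of bundles and let $M=M_g$. Condition a) is the Torelli theorem of [MN]. By [NR], the Kodaira–Spencer map of $\mathcal X$ is bijective. Condition b) then follows from the completeness theorem of [KS], which says that a family with surjective Kodaira–Spencer map induces every small deformation. $\square$

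Now consider a finite quiver with a potential, that is, a finite linear combination of oriented cycles. Fix a dimension vector and a stability parameter. The scheme of representations of the Jacobi algebra is the critical scheme of the trace $W$ of the potential. The moduli scheme of semistable representations is therefore $Y_W$.

If all semistable representations of the Jacobi algebra are stable, then $Z_W\to Y_W$ is a torsor under the quotient of the base change group by the scalars. In that case $Z_W$ is smooth as soon as $Y_W$ is.

**COROLLARY 4.2.2.** — *None of the manifolds of theorem 4.2.1 is the moduli scheme of stable representations of a quiver with potential, for a dimension vector and stability parameter admitting no strictly semistable representation.* $\square$

## 5. — Application: a Calabi–Yau threefold

**5.1.** — This section proves the following statement.

**THEOREM 5.1.1.** — *There is a one-parameter family of simply connected projective Calabi–Yau threefolds, with $h^{1,1}=21$ and $h^{2,1}=1$, whose very general member is not a vacuum manifold.*

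The threefolds are built from Schoen's fibre products of rational elliptic surfaces [Sc], using Mumford's toric description of degenerating abelian varieties [Mu1]. We choose the fibre product so that its parameter curve maps onto a curve of genus one. We then perform a flop so that the threefold distinguishes the two elliptic surfaces. That birational members of a Calabi–Yau family need not be isomorphic was exploited, for the Torelli problem, by Szendrői [Sz].

**5.2.** — We first define the parameter curve. For $s\in\mathbb P^1$, put
$$c(s)=\frac{s-1}{s+1},\qquad t(s)=s^2+s^{-2}.$$
Let $p_1=\infty$, $p_2=2$ and $p_3=-2$. Consider the triples $s=(s_1,s_2,s_3)$ satisfying
$$s_1^2s_2s_3=1,\qquad c_1c_2^2c_3=1\qquad(c_i=c(s_i)),$$
and put $q_i=t(s_i)$. With $x=s_1$ and $y=s_2$, eliminating $s_3$ gives
$$1+2xy+y^2+x^2y\,(x+2y+xy^2)=0.\tag{5.2.1}$$

This curve has a branch $y=\sqrt{-1}-x+O(x^2)$. Along it, $q_1$ has a pole of order $2$, $q_3$ has a pole of order $4$, and $q_2$ is regular and non-constant. So the irreducible component containing this branch has a smooth dense open subset $P$ on which $p_1,p_2,p_3,q_1,q_2,q_3$ are pairwise distinct.

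Put $m=xy$ and $n=y^2$. Equation (5.2.1) becomes
$$n+m^3/n=-(m+1)(m^2+m+1).$$
Squaring, we find that the functions
$$\tau=m+\frac1m,\qquad \eta=\frac{m-1}{m^2}\Big(n-\frac{m^3}{n}\Big)$$
satisfy
$$\eta^2=(\tau-2)\big((\tau+2)(\tau+1)^2-4\big).$$
The cubic factor has critical values $-4$ and $-4+4/27$, and takes the value $32$ at $\tau=2$. The right-hand side therefore has four distinct roots, and the equation defines a curve $M$ of genus one. Since $m$ is not constant, the morphism $\mu=(\tau,\eta):P\to M$ is dominant.

The functions $\tau$ and $\eta$ are invariant under the two substitutions
$$(s_i)\mapsto(-s_i),\qquad (s_i)\mapsto(s_i^{-1}).\tag{5.2.2}$$

**5.3.** — We next attach two elliptic surfaces to a point of $P$.

Let $w_1,w_2,w_3\in\mathbb C^*$ satisfy $w_1^2w_2w_3=1$, and suppose that the numbers $r_i=w_i+w_i^{-1}$ are distinct and different from $\pm2$. The Laurent polynomial
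$$g(w)=w^{-2}(w-w_1)^2(w-w_2)(w-w_3)$$
has both extreme coefficients equal to $1$. With $t=w+w^{-1}$, we can therefore write $g=b(t)+\kappa\,(w-w^{-1})$, where $b$ is monic of degree $2$ and $\kappa\in\mathbb C$. Put $a=\kappa^2(t^2-4)$. Then
$$b^2-a=g(w)g(w^{-1})=(t-r_1)^2(t-r_2)(t-r_3),$$
and in particular $\kappa\neq0$. Let $E(w_1;w_2,w_3)$ be the elliptic curve
$$Y^2=X(X^2+2bX+a)$$
over $\mathbb C(t)$.

Its discriminant is $64a^2(b^2-a)$. As binary forms of degrees $4$ and $2$, $a$ and $b$ have no common zero. The minimal model is thus a rational elliptic surface whose singular fibres are $I_4$ at $\infty$, $I_2$ at $2,-2,r_1$, and $I_1$ at $r_2,r_3$. By the Shioda–Tate formula, its Mordell–Weil rank is $2$.

The only rational point of order two is $(0,0)$. It meets the component opposite to the identity above $\infty$ and $\pm2$, and the identity component above the $r_i$.

For $s\in P$, define two elliptic curves over $K=\mathbb C(t)$:

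- $E_1=E(s_1^2;s_2^2,s_3^2)$, in the variable $t$;
- $E_2=E(c_2^2;c_1^2,c_3^2)$, in the variable $t'=2(t+6)/(t-2)$.

The change of variable $t\mapsto t'$ exchanges $p_1$ and $p_2$, fixes $p_3$, and sends $q_i$ to $c_i^2+c_i^{-2}$. So the minimal models $J_1$ and $J_2$ have singular fibres $I_{n_1}$ and $I_{n_2}$ at the same six points:

| point | $p_1$ | $p_2$ | $p_3$ | $q_1$ | $q_2$ | $q_3$ |
|---|---|---|---|---|---|---|
| $(n_1,n_2)$ | $(4,2)$ | $(2,4)$ | $(2,2)$ | $(2,1)$ | $(1,2)$ | $(1,1)$ |

**LEMMA 5.3.1.** —

1) *The curves $E_1$ and $E_2$ are not isogenous over $K$.*

2) *The $K$-isomorphism classes of $E_1$ and $E_2$, taken in this order, determine $\mu(s)$.*

*Proof:* 1) An isogeny of degree $d$ between Tate curves acts on cocharacters and on periods by integers $d_1,d_2$ with $d_1d_2=d$ and $d_1n_1=d_2n_2$. So $n_1n_2$ would be congruent to $d$ modulo squares at all six points. But this product is $8$ at $p_1$ and $4$ at $p_3$.

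2) The table shows that the pair of curves determines each $q_i$. The curve $E(w_1;w_2,w_3)$ determines $b^2/a$, because its rational point of order two is unique. It therefore determines $g(w)/g(w^{-1})$ up to inversion. Taking zeros, it determines the $w_i$ up to simultaneous inversion.

Thus $(s_i^2)_i$ and $(c_i^2)_i$ are each known up to simultaneous inversion. The first substitution of (5.2.2) fixes the $s_i^2$ and inverts the $c_i^2$. The second does the opposite. Finally, $s_i^2$ and $c_i^2$ together determine $s_i$, since $c(-s_i)=c_i^{-1}$ and $c_i^4\ne1$. So $s$ is known up to the substitutions (5.2.2), which preserve $\mu$. $\square$

**5.4.** — Let $\Sigma=J_1\times_{\mathbb P^1}J_2$. This is a nodal projective threefold with trivial dualizing sheaf (cf. [Sc]). Translation by the pair of points of order two is an involution $\sigma$ of $\Sigma$. It preserves the volume form, and its fixed points are the nodes above the $q_i$.

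Put $\Sigma'=\Sigma/\sigma$. Its dualizing sheaf is trivial, and its generic fibre is the abelian surface $A=(E_1\times E_2)/\sigma$. The curves $E_1$ and $E_2$ embed in $A$. By lemma 5.3.1, they are its only elliptic subgroups over $K$.

We recall the toric description near one of the six points, with local coordinate $z$ (cf. [Mu1]). Let $\Pi\subset N$ be lattices in $\mathbb R^2$, and take a $\Pi$-periodic tiling by polygons with vertices in $N$. The cones over the tiles, placed at height one, form a fan for the lattice $N\oplus\mathbb Z$. The group $\Pi$ acts through the periods on the part $|z|<\varepsilon$ of the associated toric threefold, and the quotient is proper over the disc.

The components of its central fibre correspond to the vertices modulo $\Pi$, and their normalizations are toric surfaces. The double curves correspond to the edges modulo $\Pi$. Subdivisions with vertices in $N$ give crepant modifications. A triangulation using every point of $N$ gives a smooth total space whose central fibre is reduced with normal crossings.

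By Tate uniformization, $\Sigma$ corresponds to the tiling by unit squares, with $N=\mathbb Z^2$ and $\Pi=n_1\mathbb Z\oplus n_2\mathbb Z$. Above $p_i$, the involution $\sigma$ is a half period. Above $q_i$, it is the element $(-1,-1)$ of the torus. So $\Sigma'$ corresponds to the same tiling, with
$$\begin{aligned}
N&=\mathbb Z^2,&\Pi&=(n_1\mathbb Z\oplus n_2\mathbb Z)+\mathbb Z\,(\tfrac{n_1}2,\tfrac{n_2}2)&&\text{above }p_i,\\
N&=\mathbb Z^2+\mathbb Z\,(\tfrac12,\tfrac12),\quad&\Pi&=n_1\mathbb Z\oplus n_2\mathbb Z&&\text{above }q_i.
\end{aligned}$$
The six indices $[N:\Pi]$ are $4,4,2,4,4,2$, with sum $20$.

*Construction 5.4.1.*

*Step 1.* Above $p_1$ and $p_2$, each square has exactly one corner in $\Pi$. Above $p_3$, it has two opposite corners in $\Pi$. Cut each square along the diagonal which meets $\Pi$. Above the $q_i$, join the centre of each square to its four corners. This defines a crepant resolution $X^0\to\Sigma'$.

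*Step 2.* Above $q_3$, the two triangles adjacent to the edge $[(0,0),(1,0)]$ form a parallelogram. The corresponding curve $C$ is a projective line with normal bundle $\mathcal O(-1)^2$. Replace this edge and its $\Pi$-translates by the other diagonals, that is, by $[(\frac12,-\frac12),(\frac12,\frac12)]$ and its translates. This is the flop of $C$. Denote the result by $f:X_s\to\mathbb P^1$.

Above $q_3$, the triangulation of $X_s$ has vertical edges and has no horizontal edge.

**LEMMA 5.4.2.** — *The threefold $X_s$ is projective and simply connected, and its canonical bundle is trivial. Its Hodge numbers are $h^{1,1}=21$ and $h^{2,1}=1$.*

*Proof:* The canonical bundle is trivial because both steps are crepant.

*Projectivity.* Let $D\subset X^0$ be the sum of the components given by the points of $\Pi$ above the $p_i$ and by the centres of the squares above the $q_i$. The positive-dimensional fibres of $X^0\to\Sigma'$ are of two kinds. The curves given by the diagonals have degree $-1$ or $-2$ on $D$. The quadrics given by the centres have normal bundle $\mathcal O(-2,-2)$. Hence $-D$ is ample relative to $\Sigma'$, and $X^0$ is projective.

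Above $q_3$, the threefold $X^0$ has one exceptional quadric $D_3$ and six double curves. These are $C$, the curve $C'$ of the edge $[(0,0),(0,1)]$, and four lines on $D_3$. We have $D_3\cdot C=D_3\cdot C'=2$, and $D_3$ has degree $-2$ on the four lines.

The curves $C$ and $C'$ come from fibre components of $J_2$ and $J_1$ respectively. Weighting ample divisors on the two factors suitably, we find an ample divisor $H$ on $\Sigma'$ with
$$\alpha:=H\cdot C<\beta:=H\cdot C'.$$
For rational $\lambda$ and small rational $\epsilon>0$, let $H_\lambda$ be the transform on $X_s$ of $H-\lambda D_3-\epsilon(D-D_3)$. It is ample on every fibre of $f$, except possibly the one above $q_3$.

On the flopped curve, $H_\lambda$ has degree $2\lambda-\alpha$. For $\lambda=\alpha/2$ this is zero, so the flop does not change the degrees on the other five double curves. These degrees are $\beta-\alpha$ and four times $\alpha$. For $\lambda$ slightly larger than $\alpha/2$, all six degrees are therefore positive. By the toric ampleness criterion, $H_\lambda$ is then ample on this fibre as well. So $X_s$ is projective.

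*Fundamental group.* Since the fibres of $f$ are reduced, $\pi_1(X_s)$ is a quotient of the first homology group of a smooth fibre. This group contains $H_1(E_1)\oplus H_1(E_2)$ with index two. At each of the six points, the lattice $N$ consists of vanishing cycles, which die in $\pi_1(X_s)$.

The surfaces $J_i$ are simply connected, so their vanishing cycles generate $H_1(E_1)\oplus H_1(E_2)$. The vanishing cycle $(\frac12,\frac12)$ at $q_3$ lies outside this subgroup. Hence $\pi_1(X_s)=1$.

*Hodge numbers.* It follows that $h^1(\mathcal O)=h^2(\mathcal O)=0$, so $h^{1,1}$ is the rank of $\operatorname{Pic}X_s$. The vertical divisors span a subgroup of rank $1+(20-6)=15$, and the quotient is $\operatorname{Pic}A$. The group $\operatorname{Pic}^0A$ has rank $2+2$. By lemma 5.3.1, $\operatorname{Pic}A/\operatorname{Pic}^0A$ has rank $2$. Hence $h^{1,1}=21$.

The Euler characteristic of $X_s$ is the number of triple points of the fibres. This is the number of triangles modulo the periods, namely $2\cdot20=40$. Hence $h^{2,1}=21-20=1$. $\square$

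**5.5.** — It remains to recover $\mu(s)$ from the threefold.

**LEMMA 5.5.1.** — *If $X_s\simeq X_{s'}$, then $\mu(s)=\mu(s')$.*

*Proof:* Let $\varphi:X_s\to X_{s'}$ be an isomorphism. Primes denote the objects attached to $s'$.

*Step 1: $\varphi$ respects the fibrations.* Let $\Theta$ be the sum of the six singular fibres of $f$, let $\nu:\widetilde\Theta\to\Theta$ be its normalization, and let $\gamma$ be the sum of its double curves.

The bundle of relative logarithmic differentials is locally spanned, over the base, by the invariant forms. It is therefore pulled back from $\mathbb P^1$. So $\Omega^1(\log\Theta)$ is an extension of bundles pulled back from $\mathbb P^1$, and its $\mathrm{ch}_2$ vanishes.

We also have $\mathrm{ch}_2(\mathcal O_\Theta)=-\Theta^2/2=0$. The sheaf $\nu_*\mathcal O_{\widetilde\Theta}/\mathcal O_\Theta$ has length one at the generic point of each double curve. The residue sequence
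$$0\to\Omega^1\to\Omega^1(\log\Theta)\to\nu_*\mathcal O_{\widetilde\Theta}\to0$$
therefore gives $c_2(X_s)=\gamma$ in rational cohomology.

A general fibre $F'$ of $f'\circ\varphi$ is an abelian surface with trivial normal bundle, so $F'\cdot\gamma=F'\cdot c_2(X_s)=0$. Since $F'$ is nef, it has degree zero on each double curve. The boundary curves generate the curve classes of a toric surface, so $F'$ is numerically trivial on each singular fibre of $f$.

Thus $f'\circ\varphi$ contracts a fibre of $f$, and by the rigidity lemma it contracts all of them. Hence $f'\circ\varphi=h\circ f$ for an automorphism $h$ of $\mathbb P^1$.

On the generic fibres, $\varphi$ is an isomorphism of abelian surfaces composed with a translation. This isomorphism sends $(E_1,E_2)$ to the pull-back by $h$ of either $(E_1',E_2')$ or $(E_2',E_1')$. In both cases $h(q_3)=q_3'$, because these are the only points of type $(1,1)$.

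*Step 2: $\varphi$ does not exchange the two curves.* The torus $N\otimes\mathbb C^*$ acts on $X_s$ above a disc around $q_3$. Let $\xi_1$ and $\xi_2$ be the vector fields of its horizontal and vertical one-parameter subgroups.

On a smooth fibre, $\xi_i$ is a non-zero invariant field tangent to $E_i$. On the central fibre, $\xi_i$ does not vanish on the open torus orbits. It vanishes identically on a double curve exactly when the corresponding edge is parallel to the $i$-th axis. So $\xi_1$ has only isolated zeros, whereas $\xi_2$ vanishes along a curve.

If $\varphi$ exchanged the two curves, we would have $\varphi_*\xi_1=u\,\xi_2'$, where $u$ is a function on the punctured disc. Neither field vanishes at a general point of the central fibre, so $u$ would extend to a unit. The two fields would then have the same zeros, which is a contradiction.

*Step 3.* We thus have $E_i\simeq h^*E_i'$ for $i=1,2$. The six ordered pairs $(n_1,n_2)$ are distinct, so $h$ fixes $p_1,p_2,p_3$ and is the identity. We conclude by lemma 5.3.1. $\square$

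**5.6.** — *Proof of theorem 5.1.1.* The threefold $X^0$ is obtained from $\Sigma'$ by blowing up the singular points above the $q_i$ and taking, above the $p_i$, the small modification which makes the identity component relatively anti-ample. These operations and the flop are algebraic, and can be carried out over the geometric generic point of $P$. After replacing $P$ by a connected étale cover of a dense open subset, the $X_s$ are therefore the fibres of a smooth projective family.

We apply lemma 4.1.1 to this family and to $\mu:P\to M$. The curve $M$ has genus one, so it is not unirational. Condition a) is lemma 5.5.1.

The same lemma shows that the family is not locally trivial, so its Kodaira–Spencer map is non-zero at a general point $s$. Since $h^1(X_s,T_{X_s})=h^{2,1}=1$, this map is surjective. Condition b) follows from [KS].

Hence $X_s$ is not a vacuum manifold for all but countably many $s$. Its other properties were established in lemma 5.4.2. $\square$

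*Remarks:* 1) Corollary 4.2.2 also holds for these threefolds, with the same proof.

2) The theorem concerns $X_s$ up to isomorphism. The flop is used in step 2 of lemma 5.5.1, and we do not decide whether another minimal model, such as $X^0$, is a vacuum manifold.
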